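\documentclass[11pt,leqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{art}[thm]{}
\numberwithin{equation}{thm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\metr}{{\|\hspace{1ex}\|}}
\newcommand{\an}{{\rm an}}
\newcommand{\trop}{{\rm trop}}
\newcommand{\Trop}{{\rm Trop}}
\newcommand{\Spec}{{\rm Spec}}
\newcommand{\Spf}{{\rm Spf}}
\newcommand{\Xan}{{X^{\rm an}}}
\newcommand{\Uan}{{U^{\rm an}}}
\newcommand{\kcirc}{{K^\circ}}
\newcommand{\ktilde}{{\tilde K}}
\newcommand{\Acal}{{\mathscr A}}
\newcommand{\Ecal}{{\mathscr E}}
\newcommand{\Hcal}{{\mathscr H}}
\newcommand{\Lcal}{{\mathscr L}}
\newcommand{\Mcal}{{\mathscr M}}
\newcommand{\Ocal}{{\mathscr O}}
\newcommand{\Ucal}{{\mathscr U}}
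\newcommand{\Vcal}{{\mathscr V}}

\title[Semipositive and plurisubharmonic metrics]
{Semipositivity and plurisubharmonicity of piecewise linear metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gubler and K\"unnemann proved that Zhang's semipositivity of a formal metric is equivalent to several positivity properties of its first Chern $\delta$-form and current, and that it can be tested on curves. We give a short local proof. One elementary formula for a formal metric near a point yields both of the difficult implications. No lifting theorem, algebraic model or Monge--Amp\`ere measure is needed. The argument also shows that every plurisubharmonic piecewise linear metric on a variety is semipositive.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\setcounter{section}{-1}
\tableofcontents

\section{Introduction}

At a non-archimedean place, Arakelov geometry replaces hermitian metrics by the metrics which come from models over the valuation ring. Following Zhang \cite{Zha}, such a metric is called semipositive if the model is nef on the special fibre. An analytic notion of positivity became available when Chambert-Loir and Ducros \cite{CLD} built a calculus of forms and currents on Berkovich spaces out of Lagerberg's superforms \cite{Lag}. In their theory, a metric is plurisubharmonic (psh) if its first Chern current is positive. Gubler and K\"unnemann enlarged this calculus by $\delta$-forms \cite{GK17} and compared the resulting notions of positivity with Zhang's \cite{GK19}. The purpose of this paper is to give a short proof of their comparison theorem.

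We work over an algebraically closed field $K$ which is complete for a non-trivial non-archimedean absolute value.

\begin{thm}\label{main}
Let $X$ be a variety over $K$, let $W\subseteq\Xan$ be open and let $L$ be a line bundle on $X$ with a piecewise linear metric $\metr$ over $W$. The following conditions are equivalent.
\begin{itemize}
\item[(1)] $\metr$ is semipositive on $W$.
\item[(2)] $\metr$ is functorial $\delta$-psh.
\item[(3)] $\metr$ is functorial psh.
\item[(4)] $c_1(L|_W,\metr)$ is a positive $\delta$-form.
\item[(5)] For every closed curve $C$ in $X$, the metric induced over $W\cap C^\an$ is psh.
\item[(6)] $\metr$ is psh.
\end{itemize}
\end{thm}

The equivalence of (1)--(5) is \cite[Thm.~6.10]{GK19}. It contains the case of a formal metric on a proper variety, which is \cite[Thm.~0.1]{GK19}. Condition (6) is added here at no extra cost. Whether psh implies semipositive is stated as an open question by Gubler and Rabinoff \cite[\S 1]{GR}, in the wider setting of analytic spaces and real coefficients. We treat only the setting above.

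The proof in \cite{GK19} is global. The variety is compactified, the metric is extended by flattening, and the model is made algebraic and projective with the help of Chow's lemma and formal GAGA. The implication (1)$\Rightarrow$(2) then goes through a theory of positively representable $\delta$-forms and their products. The implication (5)$\Rightarrow$(1) combines a theorem on lifting subvarieties of the special fibre with the equality of the Monge--Amp\`ere and Chambert-Loir measures. Parts of this picture have since been generalized. Gubler and Martin \cite{GM} studied semipositivity over more general ground fields. On analytic spaces, Gubler, Jell and Rabinoff proved (1)$\Rightarrow$(6) \cite[Thm.~7.14]{GJR}, and Gubler and Rabinoff \cite{GR} obtained a curve criterion, again by way of a lifting theorem.

Our proof takes place on one affinoid neighbourhood at a time. Section \ref{forms} recalls the formalism of $\delta$-forms. In Section \ref{psh}, we examine two explicit functions built from units. The function $\log\max_i|f_i|$ is $\delta$-psh, while $-\log\max(1,|f|)$ fails to be psh near any point which $f$ maps to the Gauss point. In Section \ref{formal}, we show that a formal metric is given by a function of the first kind near a point $x$ as soon as its model is globally generated on the closure of the reduction of $x$.

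In Section \ref{proof}, this local formula is used twice. For a nef model, we apply it after a small ample perturbation and get (2). If instead the model has negative degree on a curve $Y$, then its \emph{inverse} is ample on $Y$. We apply the formula to a power of the inverse, at a point reducing to the generic point of $Y$. Near this point, a power of the metric is then given by a function of the second kind, and both (5) and (6) fail. This second use of the formula is the main new step. It replaces the lifting theorem and the computation of curvature by intersection numbers.

Several ingredients are adapted from earlier work. The local formula is a variant of the one behind \cite[Lemma 6.9]{GK19}; it and the smoothing of the maximum go back to \cite[\S 6]{CLD}. The ample perturbation is used in \cite{GK19}, and a local form of the resulting approximation is \cite[Prop.~7.10]{GJR}. Looking for curves in the fibre over the Gauss point is an idea from the proof of \cite[Thm.~4.1]{GK19}, and (3)$\Rightarrow$(4) is the duality argument of \cite[Prop.~2.13]{GK19}. Proposition \ref{not psh} could also be deduced from the maximum principle of \cite{GR}; we get it from a radial test form, as in Jensen's formula. All these steps are proved below, and no result of \cite{GK19,GM,GJR,GR} is used. Apart from the foundations of Berkovich spaces, formal models and $\delta$-forms, the one theorem we quote is Kleiman's theorem that the tensor product of a nef and an ample line bundle is ample. It is needed in \cite{GK19} as well.

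\subsection{Terminology}
The valuation ring of $K$ is $\kcirc$ and its residue field is $\ktilde$. Varieties are integral, separated and of finite type, and curves are varieties of dimension one. A \emph{frame} of a line bundle on a variety is an algebraic section without zeros over a Zariski open subset. The completed residue field at $x\in\Xan$ is $\Hcal(x)$. The \emph{Gauss point} $\zeta$ of the affine line is given by the Gauss norm on $K[T]$. As $\ktilde$ is algebraically closed, a regular function $f$ maps $x$ to $\zeta$ if and only if $|f(x)|=1$ and the residue class of $f(x)$ does not lie in $\ktilde$.

\section{Positive delta-forms}\label{forms}

In Sections \ref{forms}--\ref{formal}, $X$ is a variety of dimension $n$ over $K$ and $W$ is an open subset of $\Xan$. We first recall the definitions, together with the formal properties of $\delta$-forms that we use.

\begin{art}\label{charts}
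A very affine open subset $U$ of $X$ has a canonical embedding $\varphi_U$ into a torus and a proper tropicalization map $\trop_U\colon\Uan\to N_{U,\R}$. The image $\Trop(U)$ is a polyhedral complex of pure dimension $n$ with positive weights. For every unit $f$ on $U$, we have $\log|f|=\ell\circ\trop_U$ with $\ell$ affine. A \emph{tropical chart} $(V,\varphi_U)$ is given by $V=\trop_U^{-1}(\Omega)$, where $\Omega=\tilde\Omega\cap\Trop(U)$ for an open subset $\tilde\Omega$ of $N_{U,\R}$. Every point has a neighbourhood basis of tropical charts, and $U$ may be taken inside any given Zariski neighbourhood \cite[\S 4]{Gub16}. Given a morphism $\psi\colon X'\to X$ of varieties, a chart $(V',\varphi_{U'})$ of $X'$ is \emph{compatible} with $(V,\varphi_U)$ if $\psi(U')\subseteq U$ and $\psi(V')\subseteq V$. In this case, $\psi$ induces an affine map $N_{U',\R}\to N_{U,\R}$.
\end{art}

\begin{art}\label{positive}
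For positive superforms, we refer to \cite[\S 2]{Lag} and \cite[\S 5.1]{CLD}. They are stable under affine pull-back and under multiplication by non-negative functions. A product of two positive superforms of complementary type is positive, and so is $(d'd''\phi)^p$ for a smooth convex function $\phi$. A smooth form on $W$ is positive if it is locally given by superforms which are positive on each face of $\Trop(U)$.

A $\delta$-form $\beta$ on $W$ is locally given on tropical charts $(V,\varphi_U)$ by classes $\beta_U$ of $\delta$-preforms \cite[\S 4]{GK17}. For every morphism $\psi$ and every compatible chart $(V',\varphi_{U'})$, the class $\beta_U$ determines a polyhedral supercurrent $\psi^*\beta_U|_{\Omega'}$ on $\tilde\Omega'$ with support in $\Omega'$. Following \cite[\S 2]{GK19}, we call $\beta_U$ \emph{positive} if all these supercurrents are positive, and we call $\beta$ \emph{positive} if it is locally given by positive classes. Here and below, a supercurrent (resp.\ current, resp.\ $\delta$-current) is \emph{positive} if it is symmetric and non-negative on all positive superforms (resp.\ smooth forms, resp.\ $\delta$-forms) with compact support.

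By definition, positive $\delta$-forms are stable under pull-back and under multiplication by non-negative smooth functions. A positive smooth form is a positive $\delta$-form. Indeed, after subdivision each face of $\Trop(U')$ maps affinely into a face of $\Trop(U)$, so the pulled back superform is positive on each face and pairs non-negatively with positive superforms.
\end{art}

\begin{art}\label{facts}
Smooth partitions of unity exist \cite[\S 3.3]{CLD}. We also use the following facts from \cite{GK17}.
\begin{itemize}
\item[(a)] A $\delta$-form of type $(n,n)$ has its support in $\Uan$ for every non-empty Zariski open $U$. If $U$ is very affine and small enough, then a given smooth function with compact support restricts on $\Uan$ to a smooth function of $\trop_U$ (Cor.~5.6, Prop.~5.7).
\item[(b)] Let $\beta$ be given on $(V,\varphi_U)$ by $\beta_U$ and let $\eta$ be a superform of complementary type on $\tilde\Omega$. If $\trop_U^*\eta\wedge\beta$ has compact support in $V$, then its integral is the total mass of $\eta\wedge\beta_U|_\Omega$ (Prop.~4.21, Def.~5.8).
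\item[(c)] A $\delta$-form of type $(n,n)$ defines a signed Radon measure (Cor.~6.15). Hence a continuous function $u$ on $W$ defines a $\delta$-current $d'd''[u]$ by
\[
\langle d'd''[u],\beta\rangle=\int_W u\,d'd''\beta .
\]
If $u$ is smooth, then this equals $\int_W d'd''u\wedge\beta$ by Stokes' theorem (\S\S 5--6).
\item[(d)] A piecewise linear metric (see \ref{models}) has a first Chern $\delta$-form, which is compatible with pull-back. On the domain of a frame $s$, its associated $\delta$-current is $d'd''[-\log\|s\|]$ (\S 9, in particular Rem.~9.16).
\end{itemize}
The $\delta$-current in (c) is always symmetric, since $d'd''$ preserves anti-symmetry and anti-symmetric forms of top degree define the zero measure.
\end{art}

\begin{lem}\label{integral}
Assume that $W\subseteq\Uan$ with $U$ very affine. Let $\beta$ be a positive $\delta$-form with compact support in $W$ and let $\eta$ be a positive superform on $N_{U,\R}$, of types $(p,p)$ and $(n-p,n-p)$. Then $\int_W\trop_U^*\eta\wedge\beta\geq0$.
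\end{lem}

\begin{proof}
By a partition of unity, it suffices to consider $\omega=\chi\,\trop_U^*\eta\wedge\beta$, where $\chi\geq0$ is smooth with compact support in a chart $(V_1,\varphi_{U_1})$ on which $\beta$ is given by a positive class $\beta_1$. By \ref{facts}(a), there is a non-empty very affine $U'\subseteq U\cap U_1$ with $\chi=\chi'\circ\trop_{U'}$ on $(U')^\an$, and the support of $\omega$ lies in the compatible chart $V'=V_1\cap(U')^\an$. The pull-back $\eta'$ of $\eta$ to $N_{U',\R}$ and the supercurrent $\beta_1|_{\Omega'}$ are positive, so $\eta'\wedge\beta_1|_{\Omega'}$ is a positive measure on $\Omega'$. By \ref{facts}(b), $\int\omega$ is the integral of $\chi'\geq 0$ against this measure.
\end{proof}

\section{Plurisubharmonic functions}\label{psh}

This section contains the analytic part of the proof. It consists of one example and one non-example.

\begin{art}\label{def psh}
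A continuous function $u$ on $W$ is \emph{$\delta$-psh} if $d'd''[u]$ is a positive $\delta$-current, and \emph{psh} if its restriction to smooth forms is a positive current. By \ref{positive}, $\delta$-psh implies psh. Both conditions are local, by partitions of unity. By \ref{facts}(c), both are preserved under positive scaling, under locally uniform limits, and under adding $\log|f|$ for a unit $f$.

A continuous metric over $W$ is \emph{psh} or \emph{$\delta$-psh} if $-\log\|s\|$ has this property for all frames $s$. It is enough to check one frame near each point, and the property passes to positive tensor powers. The metric is \emph{functorial psh} or \emph{functorial $\delta$-psh} if its pull-back under every morphism $\psi\colon X'\to X$ of varieties has the corresponding property over $\psi^{-1}(W)$.
\end{art}

\begin{prop}\label{max psh}
For units $f_1,\dots,f_r$ on a Zariski open subset $U$ of $X$, the function $\log\max_i|f_i|$ is $\delta$-psh on $\Uan$.
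\end{prop}

\begin{proof}
We may assume that $U$ is very affine. Write $\log|f_i|=\ell_i\circ\trop_U$ with $\ell_i$ affine. The smooth convex functions $\phi_k=\frac1k\log\sum_ie^{k\ell_i}$ converge uniformly to $\max_i\ell_i$. Each $\phi_k\circ\trop_U$ is $\delta$-psh by \ref{facts}(c) and Lemma \ref{integral}, applied with $\eta=d'd''\phi_k$.
\end{proof}

\begin{art}\label{interior}
Every point of $\Xan$ has a basis of strictly affinoid neighbourhoods. Since $\Xan$ has no boundary, they are recognized as follows \cite[Prop.~2.5.2, Prop.~3.1.3, Thm.~3.4.1]{Ber}. Let $V=\Mcal(\Acal)$ be a strictly affinoid domain and let $\Acal^\circ$ be the ring of functions bounded by $1$ on $V$. Then $x\in V$ is an interior point of $V$ if and only if the residue class of $a(x)$ lies in $\ktilde$ for all $a\in\Acal^\circ$.
\end{art}

\begin{prop}\label{not psh}
Let $f$ be a unit on a Zariski open subset of $X$ and let $x$ be a point which $f$ maps to the Gauss point. Then $-\log\max(1,|f|)$ is not psh on any open neighbourhood of $x$.
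\end{prop}

\begin{proof}
Inside a given neighbourhood, choose a tropical chart $(V,\varphi_U)$ around $x$ such that $f$ is a unit on $U$. Take $\trop_U(x)$ as the origin of $N_{U,\R}$. Then $\log\max(1,|f|)=\phi\circ\trop_U$, where $\phi=\max(0,\ell)$ with $\ell$ linear. Fix a euclidean norm $\rho$ on $N_{U,\R}$. On a small ball $\{\rho<\varepsilon\}\subseteq\tilde\Omega$, the complex $\Trop(U)$ agrees with a fan of pure dimension $n$. By \ref{interior}, every neighbourhood of $x$ contains points with $|f|>1$. Hence $\phi$ does not vanish identically on this fan.

Let $\chi\colon[0,\infty)\to[0,1]$ be smooth and non-increasing, equal to $1$ near $0$ and to $0$ on $[\varepsilon/2,\infty)$. The superform
\[
\eta=\chi(\rho)\,(d'd''\rho^2)^{n-1}
\]
is positive, so $\trop_U^*\eta$ is a positive smooth form with compact support in $V$. On a maximal cone $\sigma$ of the fan, $d'd''\eta$ is a positive constant times the euclidean volume form times the Laplacian $\rho^{1-n}(\rho^{n-1}\chi')'$ of $\chi(\rho)$. We use \ref{facts}(b), extended to the continuous factor $\phi$ by uniform approximation. As $\phi$ is homogeneous of degree one, polar coordinates give
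\[
\langle d'd''[\phi\circ\trop_U],\trop_U^*\eta\rangle
=\int_{\Trop(U)}\phi\,d'd''\eta
=\Bigl(\sum_\sigma c_\sigma\int_{\sigma\cap\{\rho=1\}}\phi\Bigr)
\int_0^\infty\rho\,(\rho^{n-1}\chi')'\,d\rho
\]
with constants $c_\sigma>0$. The first factor is strictly positive. Integration by parts turns the second into $-\int_0^\infty\rho^{n-1}\chi'\,d\rho>0$. Thus $d'd''[-\phi\circ\trop_U]$ takes a negative value on a positive form.
\end{proof}

\section{Formal metrics near a point}\label{formal}

Let $L$ be a line bundle on $X$. After recalling formal models, we prove the local formula on which both directions of the theorem rest.

\begin{art}\label{models}
Let $V$ be a compact strictly analytic domain in $\Xan$. A \emph{model} of $(V,L)$ is an admissible formal $\kcirc$-scheme $\Vcal$ with generic fibre $V$ together with a line bundle $\Lcal$ extending $L^\an|_V$. The special fibre $\Vcal_s$ is separated \cite[Prop.~4.7]{BL}. The reduction map $\pi\colon V\to\Vcal_s$ is surjective, and preimages of closed sets are open \cite[Prop.~2.17]{GRW}. The model defines a continuous \emph{formal metric} $\metr_\Lcal$, compatibly with tensor products and pull-back. For a local section $t$ of $\Lcal$, we have $\|t(y)\|_\Lcal\leq1$, with equality precisely if $t$ does not vanish at $\pi(y)$.

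A metric over $W$ is \emph{piecewise linear} if $L^\an|_W$ is $\rm G$-locally generated by sections of constant norm $1$. Formal metrics are piecewise linear, and a piecewise linear metric is formal on every compact strictly analytic domain in $W$ \cite[\S 7]{Gub98}. We call a model \emph{nef} if $\deg_\Lcal(Y)\geq0$ for all closed curves $Y\subseteq\Vcal_s$ which are proper over $\ktilde$. As in \cite[Def.~6.2]{GK19}, the metric is \emph{semipositive} on $W$ if every point of $W$ has a compact strictly analytic neighbourhood on which the metric comes from a nef model.
\end{art}

\begin{art}\label{Raynaud}
Let $V=\Mcal(\Acal)$ be strictly affinoid. Write $\Acal$ as a quotient of a Tate algebra $K\langle T_1,\dots,T_N\rangle$ and let $A$ be the image of $\kcirc\langle T_1,\dots,T_N\rangle$. Then $\Spf(A)$ is a model of $V$, and $\Acal^\circ$ is integral over $A$ \cite[Thm.~6.3.5/1]{BGR}. By a \emph{blow-up model} of $V$, we mean an admissible formal blow-up $\Vcal\to\Spf(A)$. The blown up ideal generates a line bundle $\Ecal$ on $\Vcal$ with generic fibre $\Ocal_V$. The morphism $\Vcal_s\to\Spec(A\otimes_\kcirc\ktilde)$ is projective and $\Ecal$ is relatively ample.

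By Raynaud's theorem \cite[Thm.~4.1]{BL}, every morphism from $V$ to the generic fibre of a quasi-compact admissible formal scheme extends to some blow-up model of $V$. In particular, every formal metric over $V$ comes from a line bundle on a blow-up model.
\end{art}

\begin{lem}\label{proper}
Let $\Vcal$ be a blow-up model of a strictly affinoid domain $V$, let $x\in V$ and let $Z$ be the closure of $\pi(x)$ with its reduced structure. Then $x$ is an interior point of $V$ if and only if $Z$ is proper over $\ktilde$. In this case, $\Ecal|_Z$ is ample.
\end{lem}

\begin{proof}
Since $\Acal^\circ$ is integral over $A$, it suffices to test the criterion \ref{interior} on $A$. So $x$ is interior if and only if $Z$ maps to a closed point of $\Spec(A\otimes_\kcirc\ktilde)$. A proper variety maps to a closed point of this affine scheme. Conversely, the fibres over closed points are projective and $\Ecal$ is ample on them.
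\end{proof}

\begin{prop}\label{local formula}
Let $(\Vcal,\Lcal)$ be a model of $(V,L)$, let $x$ be an interior point of $V$ and let $Z$ be the closure of $\pi(x)$ with its reduced structure. Suppose that $\tau_1,\dots,\tau_r$ are non-zero global sections of $\Lcal|_Z$ without common zero. Then there are frames $s_1,\dots,s_r$ of $L$ over a Zariski open set $U$ with $x\in\Uan$ such that
\[
\max_i\|s_i\|_\Lcal=1\quad\text{on a neighbourhood of $x$ in $\Xan$.}
\]
Moreover, $(s_i/s_j)(x)$ has absolute value $1$ and residue class $\tau_i/\tau_j\in\ktilde(Z)$.
\end{prop}

\begin{proof}
Cover $Z$ by finitely many formal affine open sets $\Ucal_a$ which meet $Z$ and trivialize $\Lcal$. They all contain the generic point $\pi(x)$ of $Z$, so $x$ lies in each of the affinoid domains $V_a=\pi^{-1}(\Ucal_a)$. Lift $\tau_i$ to $t_{ia}\in\Lcal(\Ucal_a)$. Dropping the index $\Lcal$, we get from \ref{models} that
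\begin{equation}\label{lifts}
\max_i\|t_{ia}\|=1\ \text{ on }V_a\cap\pi^{-1}(Z),\qquad
\|t_{ia}(x)-t_{ib}(x)\|<1=\|t_{ia}(x)\|.
\end{equation}
The values at $x$ of the rational functions regular at $x$ are dense in $\Hcal(x)$. Hence there is an algebraic local section $s_i$ of $L$ with $\|s_i(x)-t_{ia}(x)\|<1$ for one index $a$, and then for all $a$. This gives $\|s_i(x)\|=1$ and the last assertion. In particular, the $s_i$ are frames over some $U$ with $x\in\Uan$.

The finitely many sets $\{y\in V_a\cap\Uan\mid\|s_i(y)-t_{ia}(y)\|\geq1\}$ are closed in $\Uan$ and do not contain $x$. Remove them from $\pi^{-1}(Z)\cap\Uan$. As $\pi^{-1}(Z)$ is open in $V$ and $x$ is interior, what remains is a neighbourhood of $x$ in $\Xan$. Each of its points $y$ lies in some $V_a$, and \eqref{lifts} together with the ultrametric inequality yields $\max_i\|s_i(y)\|=1$.
\end{proof}

\section{Semipositive metrics}\label{proof}

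We now prove Theorem \ref{main}. Throughout this section, $\metr$ is a piecewise linear metric on $L$ over $W$. The next two propositions are the two applications of the local formula.

\begin{prop}\label{direct}
If $\metr$ is semipositive on $W$, then it is functorial $\delta$-psh.
\end{prop}

\begin{proof}
Let $\psi\colon X'\to X$ be a morphism of varieties and let $x'\in\psi^{-1}(W)$. The metric comes from a nef model $(\Vcal,\Lcal)$ on a neighbourhood $V$ of $\psi(x')$. Choose a strictly affinoid neighbourhood $V'\subseteq\psi^{-1}(V\cap W)$ of $x'$ inside the domain of a frame $s$ of $\psi^*L$. By \ref{Raynaud}, $\psi$ extends to a morphism $\Vcal'\to\Vcal$ from a blow-up model of $V'$. A proper curve in $\Vcal'_s$ maps onto a point or onto a proper closed curve, so the pull-back $\Lcal'$ of $\Lcal$ is nef by the projection formula. With $\Ecal$ the line bundle on $\Vcal'$ from \ref{Raynaud}, consider the continuous functions
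\[
u=-\log\|s\|_{\Lcal'},\qquad h=-\log\|1\|_\Ecal
\]
on $V'$. It suffices to show that $u$ is $\delta$-psh on the interior of $V'$.

Let $m\geq1$, let $y$ be an interior point of $V'$ and let $Z$ be the closure of its reduction. By Lemma \ref{proper}, $Z$ is projective and $\Ecal|_Z$ is ample. By Kleiman's theorem \cite{Kle}, $(\Lcal')^{\otimes m}\otimes\Ecal$ is ample on $Z$, so its $k$-th power is globally generated on $Z$ for some $k\geq1$. This power is a model of $(\psi^*L)^{\otimes km}$. Proposition \ref{local formula} provides frames $s_i$ with
\[
k(mu+h)=\log\max_i|s_i/s^{\otimes km}|
\]
near $y$. Since $y$ was arbitrary, Proposition \ref{max psh} shows that $u+h/m$ is $\delta$-psh on the whole interior of $V'$. These functions converge uniformly to $u$ as $m\to\infty$.
\end{proof}

\begin{prop}\label{converse}
If $\metr$ is not semipositive on $W$, then it is not psh, and there is a closed curve $C$ in $X$ such that the metric induced over $W\cap C^\an$ is not psh.
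\end{prop}

\begin{proof}
Take a point at which semipositivity fails, a strictly affinoid neighbourhood $V\subseteq W$ of it, and a line bundle $\Lcal$ on a blow-up model $\Vcal$ of $V$ which induces the metric. Then $\deg_\Lcal(Y)<0$ for some proper closed curve $Y\subseteq\Vcal_s$. Choose $x\in V$ reducing to the generic point of $Y$. By Lemma \ref{proper}, $x$ is an interior point of $V$.

For large $m$, the line bundle $\Lcal^{\otimes(-m)}|_Y$ is very ample. Pick a non-zero section $\tau_1$ and a section $\tau_2$ which does not vanish at any of the finitely many zeros of $\tau_1$. There is at least one such zero, so $\tau_2/\tau_1$ is not constant. Proposition \ref{local formula} gives frames $s_1,s_2$ of $L^{\otimes(-m)}$ over some $U$ with $\max(\|s_1\|,\|s_2\|)=1$ on an open neighbourhood $W_0\subseteq W\cap\Uan$ of $x$. It also shows that the unit $f=s_2/s_1$ maps $x$ to the Gauss point $\zeta$. The frame $s=s_1^{-1}$ of $L^{\otimes m}$ satisfies
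\begin{equation}\label{normal form}
-\log\|s\|=\log\|s_1\|=-\log\max(1,|f|)\quad\text{on }W_0.
\end{equation}
By Proposition \ref{not psh}, $\metr^{\otimes m}$ is not psh, and hence neither is $\metr$.

The fibre of $f^\an$ over $\zeta$ is the analytification of the generic fibre of $f\colon U\to\mathbb A^1$, which is a scheme of finite type over $K(T)$ with the Gauss norm. Over any non-trivially valued field, complete or not, the points with algebraic coordinates are dense in the analytification \cite[2.6]{Gub13}. As $W_0$ meets the fibre, it contains a point $\xi$ which $f$ maps to $\zeta$ and which lies over a point of $U$ with residue field finite over $K(T)$. The closure of the latter point in $X$ is a curve $C$ with $\xi\in C^\an$. Now restrict \eqref{normal form} to $W_0\cap C^\an$ and apply Proposition \ref{not psh} on $C$ at $\xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
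We write $c_1$ for $c_1(L|_W,\metr)$.

(1)$\Rightarrow$(2): This is Proposition \ref{direct}.

(2)$\Rightarrow$(3)$\Rightarrow$(6): See \ref{def psh}.

(3)$\Rightarrow$(4): Let $c_1$ be given by $\gamma_U$ on a chart $(V,\varphi_U)$ in $W$. Let $\psi\colon X'\to X$ be a morphism, $(V',\varphi_{U'})$ a compatible chart and $\eta$ a superform of type $(n'-1,n'-1)$ with compact support in $\tilde\Omega'$, where $n'=\dim X'$. As $\trop_{U'}$ is proper, $\trop_{U'}^*\eta$ has compact support in $V'$, and \ref{facts}(b) gives
\[
\langle\psi^*\gamma_U|_{\Omega'},\eta\rangle=\int_{V'}\trop_{U'}^*\eta\wedge\psi^*c_1 .
\]
By (3) and \ref{facts}(d), the current associated to $\psi^*c_1$ is positive. So the right hand side vanishes for anti-symmetric $\eta$ and is non-negative for positive $\eta$. This says that $\gamma_U$ is positive.

(4)$\Rightarrow$(5): The pull-back $c_1|_C$ to $W\cap C^\an$ is a positive $\delta$-form. The claim is local, so by \ref{facts}(d) it suffices to show $\int\chi\,c_1|_C\geq0$ for smooth $\chi\geq0$ with compact support in $W\cap\Uan$, where $U$ is a very affine open subset of $C$. This is Lemma \ref{integral} on $C$, with $\beta=\chi\,c_1|_C$ and $\eta=1$.

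(5)$\Rightarrow$(1) and (6)$\Rightarrow$(1): This is Proposition \ref{converse}.
\end{proof}

\end{document}
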